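\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}}

\title{A Short Proof of the Tight Erd\H{o}s--Stone Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b_n(r,\delta)$ be the largest $b$ for which edge density $1-1/r+\delta$ forces an $n$-vertex graph to contain a complete $(r+1)$-partite graph with parts of size $b$. Shapira and Yuster recently showed that for all $r\ge2$, $0<\delta<1/r$ and large $n$,
$$
b_n(r,\delta)=\Theta\left(\frac{\log n}{(1/r-\delta)r\log(1/\delta)}\right).
$$
Their lower bound uses the Chv\'atal--Szemer\'edi theorem, and through it the regularity lemma. We give a short proof from first principles, by an exchange argument on a single maximal complete multipartite subgraph. It needs neither the regularity lemma nor induction on $r$, and it yields the Chv\'atal--Szemer\'edi theorem as a special case.
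\end{abstract}

\section{Introduction}\label{intro}

By Tur\'an's Theorem \cite{T}, an $n$-vertex graph with no $K_{r+1}$ has at most $(1-1/r)n^2/2$ edges. Erd\H{o}s and Stone \cite{ErStone} discovered that a slightly higher density forces much more than one clique. Write $K_{r+1}(b)$ for the complete $(r+1)$-partite graph with parts of size $b$. Let $b_n(r,\delta)$ be the largest $b$ such that $K_{r+1}(b)$ is a subgraph of all $n$-vertex graphs with at least $(1-1/r+\delta)n^2/2$ edges. The Erd\H{o}s--Stone Theorem says that $b_n(r,\delta)$ tends to infinity with $n$.

The growth is logarithmic, as Bollob\'as and Erd\H{o}s \cite{BE} showed, so the remaining question is how the coefficient of $\log n$ depends on $r$ and $\delta$. Bollob\'as, Erd\H{o}s and Simonovits \cite{BES} obtained a coefficient of order $1/(r\log(1/\delta))$. Using the regularity lemma, Chv\'atal and Szemer\'edi \cite{CS} saved the factor $r$, proving that for large $n$,
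\begin{equation}\label{eqCS}
b_n(r,\delta)\ge\frac{\log n}{500\log(1/\delta)}\;.
\end{equation}
For versions with one very large part, see \cite{BK,I}.

The bound (\ref{eqCS}) has the right order for small $\delta$, but not for densities close to $1$. Write the density as $1-\epsilon$, so that $\epsilon=1/r-\delta$. Shapira and Yuster \cite[Theorem 1]{SY} completed the picture by proving that for $0<\epsilon\le1/r-1/r^3$ and large $n$,
\begin{equation}\label{eqSY}
b_n(r,1/r-\epsilon)\ge\frac{\log n}{6000\,\epsilon r\log r}\;.
\end{equation}
For $\epsilon\le1/(4r^2)$ they add one part at a time, using an unbalanced form of the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. They cover the rest of the range by two reductions to (\ref{eqCS}). A complete proof of (\ref{eqSY}) along these lines therefore includes the regularity argument of \cite{CS}.

The purpose of this note is to prove (\ref{eqCS}) and (\ref{eqSY}) together, using only averaging and the usual estimates for binomial coefficients.

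\begin{theo}\label{theomain}
Let $r\ge2$, $0<\delta<1/r$ and $\epsilon=1/r-\delta$. If $n>n_0(r,\delta)$, then
$$
b_n(r,\delta)\ge\frac{\log n}{50\,\epsilon r\log(1/\delta)}\;.
$$
\end{theo}

Since $\epsilon r<1$, this implies (\ref{eqCS}). In the range of (\ref{eqSY}) we have $\log(1/\delta)\le3\log r$, so it also implies (\ref{eqSY}), with $150$ in place of $6000$. We have not tried to optimize the constant.

The matching upper bound comes from two known constructions, one from \cite{SY} and one going back to \cite{BE,BES}. We verify them to keep the note self-contained.

\begin{prop}\label{propupper}
Let $r\ge2$, $0<\delta<1/r$ and $\epsilon=1/r-\delta$. If $n>n_0(r,\delta)$, then
$$
b_n(r,\delta)\le\frac{32\log n}{\epsilon r\log(1/\delta)}\;.
$$
\end{prop}

The two bounds give the full result of \cite{SY}.

\begin{coro}[Shapira and Yuster]
For $r\ge2$, $0<\delta<1/r$ and $n>n_0(r,\delta)$ we have, with absolute implied constants,
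$$
b_n(r,\delta)=\Theta\left(\frac{\log n}{(1/r-\delta)r\log(1/\delta)}\right).
$$
\end{coro}

Blow-ups of logarithmic size can also be obtained from the density of cliques, by a theorem of Nikiforov \cite{N} that has recently been given new proofs \cite{FWZ,M}. The coefficient of $\log n$ in these results is polynomial in the clique density, so they do not yield (\ref{eqCS}).

\paragraph{Proof overview:}
Suppose that the graph has no $K_{r+1}(t)$. We take a largest complete multipartite subgraph $K$, with any number of parts, subject to a cap on the part sizes. The cap is about $6t$ or a little under $|K|/r$, whichever is larger. A positive fraction of all vertices have few non-neighbors in $K$. If many of them have all these non-neighbors in the same small set $D$, then we can exchange $D$ for a larger new part, contradicting maximality. When $K$ is small, a random $D$ works. When $K$ is large, it essentially consists of $r$ equal parts. Then each of these vertices either has a non-neighborhood close to one of the parts, or is adjacent to all of a $K_r(t)$ taken from a short list. The pigeonhole principle handles both kinds.

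Several ingredients are classical. Erd\H{o}s and Szemer\'edi \cite{ErSz} applied such an exchange to a largest clique (see \cite{L} for an exposition). The closest earlier argument is that of Bollob\'as, Erd\H{o}s and Simonovits \cite{BES}. From it we borrow the use of a maximal nearly balanced subgraph, and the division of the vertices according to whether they have $t$ neighbors in every part. Viewing a blow-up as a collection of disjoint cliques is a device used in \cite{N,SY}. We add two things. First, leaving the number of parts free removes the induction on $r$, and together with the random choice of $D$ it covers densities close to $1$. Second, Lemma \ref{lemlist} describes a copy of $K_r(t)$ by three $t$-sets rather than $r$ of them. This saves the factor $r$ without the regularity lemma.

Theorem \ref{theomain} is proved in Section \ref{SecLower} and Proposition \ref{propupper} in Section \ref{SecUpper}. From now on $r$ and $\delta$ are fixed, $n$ is large, and implied constants may depend on $r$ and $\delta$. A vertex counts as a non-neighbor of itself. Two disjoint vertex sets are {\em joined} if all edges between them are present. We use the standard estimates
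$$
\left(\frac xj\right)^j\le\binom xj\le\sum_{i=0}^j\binom xi\le\left(\frac{ex}{j}\right)^j\qquad(1\le j\le x).
$$

\section{Proof of Theorem \ref{theomain}}\label{SecLower}

We start with the standard passage from edge density to minimum degree.

\begin{lemma}\label{lemdeg}
Fix $0<\epsilon<\beta<1$. Every $n$-vertex graph $G$ with at least $(1-\epsilon)\binom n2$ edges has a set $U$ of $\Omega_{\epsilon,\beta}(n)$ vertices such that $G[U]$ has minimum degree at least $(1-\beta)|U|$.
\end{lemma}

\paragraph{Proof:}
Choose $U$ to maximize $f(U)=e(G[U])-(1-\beta)\binom{|U|+1}{2}$. Deleting a vertex does not increase $f$, so all degrees in $G[U]$ are at least $(1-\beta)|U|$. Moreover, $|U|^2/2\ge f(U)\ge f(V(G))\ge(\beta-\epsilon)n^2/2-n$. \qed

\bigskip

The point of the next lemma is that the exponent $3$ does not depend on $r$.

\begin{lemma}\label{lemlist}
In a graph with no $K_{r+1}(t)$, let $A_1,\ldots,A_r$ be pairwise joined sets, each of size at least $s/2+t$, whose union $A$ has at most $m$ vertices. Then at most $rt\binom mt^3$ vertices have both at least $t$ neighbors in every $A_i$ and at most $s$ non-neighbors in $A$.
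\end{lemma}

\paragraph{Proof:}
Fix an array with $r$ rows and $\min_i|A_i|$ columns, whose $i$-th row consists of distinct vertices of $A_i$. Let $v$ be a vertex as in the statement. Take the largest $i\in\{1,\ldots,r\}$ such that $v$ has at most $s/2$ non-neighbors strictly above row $i$. By maximality, $v$ also has at most $s/2$ non-neighbors strictly below row $i$. As there are at least $s/2+t$ columns, we can choose
\begin{itemize}
\item a set $J$ of $t$ columns whose entries above row $i$ are all adjacent to $v$,
\item a set $J'$ of $t$ columns whose entries below row $i$ are all adjacent to $v$,
\item a set $S$ of $t$ neighbors of $v$ in $A_i$.
\end{itemize}
These entries together with $S$ form a copy of $K_r(t)$ in the neighborhood of $v$, and this copy is determined by $(i,J,J',S)$. There are at most $r\binom mt^3$ such quadruples. Each arises from fewer than $t$ vertices $v$, since otherwise we would have a $K_{r+1}(t)$. \qed

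\paragraph{Proof of Theorem \ref{theomain}:}
Set
$$
t=\left\lceil\frac{\log n}{50\,\epsilon r\log(1/\delta)}\right\rceil,\qquad
\theta=\frac1r-\frac\delta2\,,\qquad
\alpha=\min\{2\epsilon,\theta\},
$$
and let $\beta=(\epsilon+\alpha)/2$, so that $\epsilon<\beta<\alpha$. Note that $t\ge r$ for large $n$, and that
\begin{equation}\label{eqt}
\delta^{-\epsilon rt}=O(n^{1/50}).
\end{equation}
Suppose that an $n$-vertex graph $G$ with at least $(1-\epsilon)\binom n2$ edges has no $K_{r+1}(t)$. We work inside the subgraph $G[U]$ given by Lemma \ref{lemdeg}.

Let $s(m)=\max\{6t,\lfloor\theta m\rfloor\}$. Call a set of $m$ vertices {\em balanced} if it can be partitioned into any number of pairwise joined parts, each of size at most $s(m)+1$. Let $K\subseteq U$ be a largest balanced set, and put $m=|K|$ and $s=s(m)$. Every set of $6t$ vertices is balanced, so $m\ge 6t$, and hence $m\ge s$.

Take such a partition of $K$ with as few parts as possible. At most one part has fewer than $t$ vertices, since two such parts could be merged. At most $r$ parts have $t$ or more vertices, since there is no $K_{r+1}(t)$. Allowing empty parts, we may thus write $K=A_0\cup A_1\cup\cdots\cup A_r$ with $|A_0|<t$ and all $|A_i|\le s+1$. In particular,
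\begin{equation}\label{eqm}
m\le t+r(s+1)\le rs+2t.
\end{equation}

For $v\in U$, let $D_v$ be the set of non-neighbors of $v$ in $K$. The maximality of $K$ gives the following exchange property:
\begin{equation}\label{eqex}
\text{if $D\subseteq K$ and $|D|\le s$, then at most $s$ vertices $v$ satisfy $D_v\subseteq D$.}
\end{equation}
Indeed, a set of $s+1$ such vertices would be disjoint from $K\setminus D$ and joined to it. Adding it to $K\setminus D$ as a new part would give a larger set, which is balanced because $s(\cdot)$ is non-decreasing.

By the minimum degree condition, the average of $|D_v|$ over $v\in U$ is at most $\beta m$. By Markov's inequality, the set
$$
X=\{v\in U:\ |D_v|\le\alpha m\}
$$
has size at least $(1-\beta/\alpha)|U|=\Omega(n)$. Since $\alpha\le\theta$, every $v\in X$ has $|D_v|\le s$. We reach a contradiction by showing that $|X|=o(n)$.

\medskip
\noindent{\bf Case 1: $s=6t$.}
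By (\ref{eqm}) we have $m\le7rt$. Hence $\alpha m\le14\epsilon rt$ and $em/s<4r\le r^3<\delta^{-3}$. Let $D$ be a uniformly random $s$-subset of $K$. If $v\in X$ and $j=|D_v|$, then
$$
\Pr[D_v\subseteq D]=\binom sj\Big/\binom mj\ge\left(\frac{s}{em}\right)^j\ge\delta^{42\epsilon rt}.
$$
By (\ref{eqex}), these probabilities sum to at most $s$. So $|X|\le6t\,\delta^{-42\epsilon rt}$, which is $o(n)$ by (\ref{eqt}).

\medskip
\noindent{\bf Case 2: $s=\lfloor\theta m\rfloor>6t$.}
Now $rs\le r\theta m=m-r\delta m/2\le m-\delta m$. Comparing with (\ref{eqm}), we get
$$
6rt<rs<m\le2t/\delta.
$$
It follows that $s=O(\log n)$ and $\delta<1/(3r)$, so $\delta<1/6$ and $\epsilon r>2/3$. The number $M$ of subsets of $K$ of size at most $4t$ therefore satisfies
$$
M\le\left(\frac{em}{4t}\right)^{4t}\le\left(\frac{e}{2\delta}\right)^{4t}\le\delta^{-5t}\le\delta^{-8\epsilon rt}=O(n^{1/6}),
$$
where we used $(e/2)^4<6$ and (\ref{eqt}). Also, since $m>rs$, for every $1\le i\le r$ we have
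$$
|A_i|\ge m-t-(r-1)(s+1)\ge s-2t\ge s/2+t.
$$
By Lemma \ref{lemlist}, at most $rtM^3$ vertices of $X$ have $t$ or more neighbors in each of $A_1,\ldots,A_r$. Every other $v\in X$ has $|A_i\setminus D_v|<t$ for some $1\le i\le r$, and then
$$
|D_v\,\triangle\,A_i|=|D_v|-|A_i|+2|A_i\setminus D_v|\le4t.
$$
This leaves at most $rM$ possibilities for $D_v$, and by (\ref{eqex}) each occurs for at most $s$ vertices. Altogether, $|X|\le rtM^3+rsM=O(\sqrt n\log n)=o(n)$. \qed

\section{Proof of Proposition \ref{propupper}}\label{SecUpper}

Suppose first that $\delta\ge r^{-4}$. We use the sampled tensor power of Shapira and Yuster \cite{SY}, who credit the argument to ChatGPT. Let
$$
\ell=\left\lceil\frac{2\log n}{\log r}\right\rceil,\qquad
q=\left\lceil\frac{2\ell}{\epsilon}\right\rceil,\qquad
b=\left\lceil\frac{2q}{r+1}\right\rceil,\qquad
m=(r+1)b\ge2q.
$$
Take $\ell$ independent uniformly random $q$-colorings of $n$ vertices, and make two vertices adjacent if their colors differ in every coloring. A pair is non-adjacent with probability at most $\ell/q\le\epsilon/2$. By Markov's inequality, with probability at least $1/4$ there are at most $\epsilon n^2/3$ non-adjacent pairs, and hence at least $(1-\epsilon)n^2/2$ edges.

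Fix disjoint $b$-sets $B_1,\ldots,B_{r+1}$. If they are pairwise joined, then in each coloring the $q$ colors can be split into possibly empty sets $C_1,\ldots,C_{r+1}$ so that $B_i$ uses only colors from $C_i$. There are $(r+1)^q$ splittings. By the AM--GM inequality, a given one works for a given coloring with probability $\prod_i(|C_i|/q)^b\le(r+1)^{-m}$. The expected number of copies of $K_{r+1}(b)$ is thus at most
$$
n^m(r+1)^{(q-m)\ell}\le\left(n(r+1)^{-\ell/2}\right)^m\le\left(\frac r{r+1}\right)^{\ell m/2}=o(1).
$$
Some outcome therefore has enough edges and no $K_{r+1}(b)$, and so
$$
b_n(r,\delta)<b=\frac{(8+o(1))\log n}{\epsilon(r+1)\log r}\le\frac{8\log n}{\epsilon r\log r}\le\frac{32\log n}{\epsilon r\log(1/\delta)}\;.
$$
Only the last inequality uses the assumption $\delta\ge r^{-4}$.

Now suppose that $\delta<r^{-4}$. Here we use the classical construction \cite{BE,BES}. Take a complete $r$-partite graph on $n$ vertices with classes $V_1,\ldots,V_r$ as equal as possible. It has $(1-1/r)n^2/2-O(1)$ edges. Add each pair inside $V_1$ independently with probability $p=2r^2\delta$, noting that $p<2\delta^{1/2}<\delta^{1/4}$. With probability $1-o(1)$ this adds $(1+o(1))\delta n^2$ edges, so the total exceeds $(1-1/r+\delta)n^2/2$.

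Let $b=\lceil9\log n/\log(1/\delta)\rceil$. Each of the independent sets $V_2,\ldots,V_r$ meets at most one part of any copy of $K_{r+1}(b)$, so two parts of such a copy lie inside $V_1$. But the expected number of copies of $K_2(b)$ inside $V_1$ is at most $(n^2p^b)^b\le n^{-b/4}=o(1)$. Hence $b_n(r,\delta)<b$, which gives the required bound because $\epsilon r<1$. \qed

\end{document}
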